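\documentclass[11pt,oneside,reqno]{amsart}
\usepackage{mathpazo}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\vdet}{vdet}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\gr}{gr}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Rm}{\mathbb{R}_{\max}}
\newcommand{\cV}{\mathcal{V}}

\theoremstyle{definition}
\newtheorem{mydef}{\textbf{Definition}}[section]
\newtheorem{rmk}[mydef]{\textbf{Remark}}
\theoremstyle{plain}
\newtheorem{mythm}[mydef]{\textbf{Theorem}}
\newtheorem{lem}[mydef]{\textbf{Lemma}}
\newtheorem{pro}[mydef]{\textbf{Proposition}}
\newtheorem*{noque}{\textbf{Question}}
\newtheorem*{nothma}{\textbf{Theorem A}}
\newtheorem*{nothmb}{\textbf{Theorem B}}
\newtheorem*{nothmc}{\textbf{Theorem C}}

\begin{document}

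\title{Non-realizable Tropical Linear Spaces as Varieties of Tropical Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14T10, 05B35, 16K20}
\keywords{Valuated matroid, tropical ideal, tropical linear space, symmetric power, Manin matrix, Weyl algebra}

\begin{abstract}
We prove that there are tropical ideals whose varieties are tropical linear spaces which cannot be realized over any valued field. This answers a question recorded by Giansiracusa, K\"uhn, Mereta, and Vital. Such linear spaces exist in every rank $r\geq 3$, which is the best possible range. We also construct a matroid of rank six which is not representable over any field but has symmetric powers of all orders, so that its Bergman fan is the variety of a tropical ideal. The tropical ideals are obtained from commuting linear forms over a skew field.
\end{abstract}

\maketitle

\section{Introduction}

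Valuated matroids were introduced by Dress and Wenzel \cite{DW} as an abstraction of the valuations of the maximal minors of a matrix. They are now best known through the tropical linear spaces which they define \cite{Spe}. Their axioms make no reference to a field, and many valuated matroids do not come from any matrix over a valued field. Those which do are called \emph{realizable}.

Tropical scheme theory \cite{GG} is built on this linear algebra. Jun and Tolliver \cite{JT} recently classified simple valuated matroids, up to projective equivalence, by certain modules over the tropical semifield $\Rm$, which they call geometric modules. They also observed that the coordinate semiring of a tropicalized variety is a geometric module. A coordinate semiring has a multiplication as well, and one would like to know whether the existence of this multiplication forces the linear algebra to come from a field.

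The setting for this problem is the theory of \emph{tropical ideals} of Maclagan and Rinc\'on \cite{MR18,MR22}. These are the ideals of tropical polynomials which form a valuated matroid in each degree. Tropical ideals which do not come from a field have been known from the beginning \cite[Example 2.8]{MR18}, but the variety of that example is the ordinary tropical line. The known results on non-realizable linear spaces are obstructions. Draisma and Rinc\'on \cite{DR} proved that the Bergman fan of $V_8\oplus U_{2,3}$, where $V_8$ is the V\'amos matroid, is not the variety of a tropical ideal. Anderson \cite{And} proved that a tropical linear space is such a variety if and only if its valuated matroid has symmetric powers of all orders, and Nakajima \cite{Nak} showed that $V_8$ has no second symmetric power. This leaves the following question, which is \cite[Question 1.9.4]{GKMV}.

\begin{noque}
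Is there a tropical ideal whose variety is a non-realizable tropical linear space?
\end{noque}

We prove that the answer is yes. Throughout, tropical linear spaces carry multiplicity one on every maximal cell.

We first give a construction of tropical ideals which does not start from a commutative ring. Let $D$ be a valued skew field. Linear forms $\ell_e\in D[x_1,\dots,x_r]$ in central variables define a valuated matroid by left linear dependence. If the forms commute with each other, then it makes sense to speak of monomials in them, even though their coefficients need not commute.

\begin{nothma}[Theorem \ref{theorem: ideal}]
Let $D$ be a valued skew field with surjective valuation and infinite residue skew field. Let $M$ be the valuated matroid of a finite spanning family of nonzero, pairwise commuting linear forms over $D$. Then the left linear relations among the monomials in these forms tropicalize to a tropical ideal, whose variety is the tropical linear space of $M$.
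\end{nothma}

Commutation is a strong condition on a family of linear forms. Our main result is that it is nevertheless too weak to force realizability, already for tropical planes.

\begin{nothmb}[Theorem \ref{theorem: main}]
For every $r\geq 3$ there is a valuated matroid $M$ of rank $r$ with the following properties.
\begin{enumerate}
\item The tropical linear space of $M$ is the variety of a tropical ideal.
\item $M$ is not realizable over any valued field.
\item The underlying matroid of $M$ is uniform, and every initial matroid of $M$ is representable over a field of characteristic two.
\end{enumerate}
\end{nothmb}

Valuated matroids of rank at most two are realizable \cite{SS}, so the range $r\geq 3$ is optimal. By (3), the failure of realizability in Theorem B cannot be seen near any single point of the tropical linear space. It is natural to ask whether there are also examples which are fans. There are.

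\begin{nothmc}[Theorem \ref{theorem: fan}]
There is a matroid of rank six which is not representable over any field, and whose Bergman fan is the variety of a tropical ideal. This matroid has symmetric powers of all orders.
\end{nothmc}

Both examples are defined over Weyl algebras in characteristic two, and they rest on the same obstruction. If $s_1s_2-s_2s_1=1$ and $s_3=s_1+s_2$, then the squares $s_j^2$ are central and
\begin{equation}\label{eq: anomaly}
s_1+s_2+s_3=0,\qquad s_1^2+s_2^2+s_3^2=1.
\end{equation}
These equations have no solution in a field of characteristic two. We build them into a valuated matroid, certifying an equation $u^2=a$ by the vanishing, or near vanishing, of the determinant of $\left(\begin{smallmatrix}u&1\\ a&u\end{smallmatrix}\right)$. The work lies in doing this with commuting forms. In Appendix \ref{section: appendix} we show that the construction of Theorem C needs positive characteristic, if the skew field is finite-dimensional over its center.

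\begin{rmk}
The coefficient matrices of commuting linear forms are known as Manin matrices \cite{Man,CFR}. Polyhedral invariants of modules over skew group rings, which are noncommutative relatives of tropical varieties, were studied by Brookes and Groves \cite{BG}. K\"uhne, Pendavingh, and Yashfe \cite{KPY} used the Weyl algebra and von Staudt constructions to produce matroids with prescribed behavior over skew fields. The closest general result to ours is that of B\'erczi et al.\ \cite{BGILPS}, who characterize representability over skew fields by the existence of iterated \emph{tensor} products with $U_{2,3}$. A representation over a skew field does not by itself provide symmetric powers, and this is why we need commuting forms.
\end{rmk}

We have made no attempt to minimize the ground sets, or the rank in Theorem C. We also do not classify the tropical linear spaces which are varieties of tropical ideals.

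\section{Preliminaries}

\subsection{Valuated matroids and tropical ideals}

We write $\Rm=\R\cup\{-\infty\}$, and use the ordinary notation $\max$ and $+$ for its operations. A valuated matroid $M$ of rank $r$ on a finite set $E$ is given, up to an additive constant, by a function $\mu:\binom{E}{r}\to\Rm$ which is not identically $-\infty$ and satisfies the following condition. For all $S,S'$ and $s\in S\setminus S'$ there is $s'\in S'\setminus S$ with
\[
\mu(S)+\mu(S')\leq\mu(S-s+s')+\mu(S'-s'+s).
\]
The sets $B$ with $\mu(B)\neq-\infty$ are the bases of the \emph{underlying matroid}. A basis $B$ and an element $e\notin B$ give a \emph{circuit} $c\in\Rm^E$, with $c_e=0$, with $c_b=\mu(B-b+e)-\mu(B)$ for $b\in B$, and with all other entries $-\infty$. Up to an additive constant, all circuits arise in this way.

\begin{mydef}
Let $M$ be a valuated matroid on $E$ without loops.
\begin{enumerate}
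\item The \emph{tropical linear space} $L(M)$ is the set of $w\in\R^E$ such that $\max_e(c_e+w_e)$ is attained at least twice for every circuit $c$.
\item For $w\in\R^E$, the \emph{initial matroid} of $M$ at $w$ is the matroid whose bases maximize $\mu(B)-\sum_{b\in B}w_b$.
\item $M$ is \emph{realizable} if there are a valued field $(K,v)$ and vectors $g_e\in K^r$ such that $\mu(B)=v(\det(g_b)_{b\in B})$ for all $B$, up to an additive constant.
\end{enumerate}
\end{mydef}

The space $L(M)$ determines $M$, and it is the tropicalization of a linear subspace exactly when $M$ is realizable. An ordinary matroid is a valuated matroid with values in $\{0,-\infty\}$, and then $L(M)$ is its Bergman fan.

For a tropical polynomial $f$ in variables $T_e$ with $e\in E$, we write $f_u$ for the coefficient of $T^u$.

\begin{mydef}\cite{MR18}
A homogeneous ideal $I\subseteq\Rm[T_e: e\in E]$ is a \emph{tropical ideal} if it satisfies the following elimination axiom. For $f,g\in I$ with $f_u=g_u\neq-\infty$, there is $h\in I$ such that $h_u=-\infty$ and $h_{u'}\leq\max(f_{u'},g_{u'})$ for all $u'$, with equality whenever $f_{u'}\neq g_{u'}$.
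\end{mydef}

The \emph{variety} $V(I)$ is the set of $w\in\R^E$ at which $\max_u(f_u+u\cdot w)$ is attained at least twice for every nonzero $f\in I$. It is the support of a finite polyhedral complex \cite[Theorem 5.11]{MR18}. The monomials attaining this maximum form the initial form of $f$, and the initial forms make up a tropical ideal $\mathrm{in}_wI$ over the Boolean semifield. After inverting the variables, $\mathrm{in}_wI$ defines a matroid on the Laurent monomials. The \emph{multiplicity} of a maximal cell $\sigma$ is the rank, in this matroid, of the set of monomials $T^u$ with $u$ orthogonal to $\sigma$, where $w$ is a general point of $\sigma$. See \cite{MR22} or \cite[Section 2]{DR}.

\subsection{Valued skew fields}

A valuation on a skew field $D$ is a map $v:D\to\Rm$ such that $v(a)=-\infty$ exactly when $a=0$, $v(ab)=v(a)+v(b)$, and $v(a+b)\leq\max(v(a),v(b))$. The residue skew field is the quotient of $\mathcal{O}_D=\{v\leq0\}$ by $\{v<0\}$.

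For a square matrix $G$ over $D$, let $\vdet G$ be the valuation of its Dieudonn\'e determinant \cite{Die}. This is $-\infty$ exactly when $G$ is singular, it is additive on products, and on a triangular matrix it is the sum of the valuations of the diagonal entries. It is unchanged by permuting rows or adding a left multiple of one row to another. Gaussian elimination shows that a matrix over $\mathcal{O}_D$ has $\vdet G\leq0$, with equality exactly when its reduction is invertible.

Let $x_1,\dots,x_r$ be central variables, and let $(\ell_e)_{e\in E}$ be nonzero linear forms which span $D[x]_1$ as a left vector space. We view forms as row vectors and put $\mu(B)=\vdet(\ell_b)_{b\in B}$. If $B$ is a basis and $\ell_e=\sum_{b\in B}c_{eb}\ell_b$, then
\begin{equation}\label{eq: cramer}
\mu(B-b+e)=\mu(B)+v(c_{eb})\qquad(e\notin B).
\end{equation}
The function $\mu$ is a valuated matroid. Indeed, if $C$ and $C'$ are the mutually inverse transition matrices between two bases $S$ and $S'$, then $\sum_{s'}C_{ss'}C'_{s's}=1$. Some term has valuation at least $0$, and by \eqref{eq: cramer} this is the exchange inequality. We call $\mu$ the \emph{valuated matroid of the family}. Its circuits are the valuations of the minimal left linear relations among the $\ell_e$.

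\subsection{Weyl algebras in characteristic two}\label{subsection: weyl}

Fix a finite nonempty set of generators, some of which are grouped into \emph{Weyl pairs} $(p,q)$. Let $W$ be the $\F_2$-algebra on these generators in which $[p,q]=pq-qp=1$ for each Weyl pair, and all other pairs of generators commute. The ordered monomials form a basis of $W$, and $W$ is a domain. If $u$ and $u'$ are linear combinations of generators, then $[u,u']\in\F_2$ and $[u^2,u']=2[u,u']u=0$. Hence $u^2$ is central.

Adjoin central elements $\tau^a$ for $a\in\R$, with $\tau^a\tau^b=\tau^{a+b}$. The resulting domain $W[\tau^{\R}]$ is a finite module over its center, so inverting the nonzero central elements gives a skew field $D$.

Now assign a real degree to each generator, with $\deg p+\deg q\geq0$ for each Weyl pair, and put $\deg\tau^a=a$. Let $v$ of an element be the largest degree of an ordered monomial appearing in it. The associated graded ring is an algebra of the same kind, in which the pairs with $\deg p+\deg q>0$ have become commuting generators. It is a domain, so $v$ extends to a valuation on $D$. This valuation is surjective, and its residue skew field is infinite. If $\deg p+\deg q>0$ for all pairs, then the residue skew field is commutative. We call $(D,v)$ a \emph{Weyl skew field}.

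Linear independence over $D$ does not depend on the degrees, so we may test it with any degrees we like. If all degrees are positive, then $\gr W$ is a polynomial ring over $\F_2$. In that case a nonzero linear form $\ell$ with coefficients in $W$ has a \emph{leading form} with coefficients in $\gr W$, obtained by keeping the terms of degree $v(\ell)$, the largest degree of a coefficient.

\begin{lem}\label{lemma: leading}
Give all generators positive degrees. If linear forms over $W$ have linearly independent leading forms over $\gr W$, then they are left linearly independent over $D$.
\end{lem}
\begin{proof}
Rank does not change under extension of skew fields, so a relation over $D$ gives one over the skew field of fractions of $W$. Clear central denominators and take the terms of top degree.
\end{proof}

\section{The tropical ideal of a commuting family}

\begin{mydef}
A \emph{commuting family} of rank $r$ over $D$ is a finite family $(\ell_e)_{e\in E}$ of nonzero linear forms in $D[x_1,\dots,x_r]$ which span $D[x]_1$ as a left vector space and commute pairwise.
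\end{mydef}

For a commuting family and $u\in\N^E$, the monomial $\ell^u=\prod_e\ell_e^{u_e}$ is well-defined. It is nonzero since $D[x]$ is a domain. The following lemma says that any basis of the family can play the role of the variables.

\begin{lem}\label{lemma: basis}
Let $B\subseteq E$ be a basis, and write $\ell_e=\sum_{b\in B}c_{eb}\ell_b$. Let $X_b$ for $b\in B$ be central variables, and put $\ell_e^B=\sum_bc_{eb}X_b$. Then the left $D$-linear map
\[
\psi:D[X]\to D[x],\qquad X^u\mapsto\ell^u\quad(u\in\N^B),
\]
is a graded bijection, and $\psi(F\ell_e^B)=\psi(F)\ell_e$ for all $F\in D[X]$ and $e\in E$.
\end{lem}
\begin{proof}
For $c\in D$ and $u\in\N^B$, we have
\[
\psi(cX^u\ell_e^B)=c\sum_bc_{eb}\ell_b\ell^u=c\,\ell_e\ell^u=\psi(cX^u)\ell_e.
\]
The same computation applies with $x_i$ in place of $\ell_e$, since $x_i$ is central. Hence the image of $\psi$ contains $D$ and is stable under right multiplication by each $x_i$, so $\psi$ is surjective. In each degree the two sides have the same dimension over $D$.
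\end{proof}

\begin{mythm}\label{theorem: ideal}
Let $D$ be a valued skew field with surjective valuation and infinite residue skew field. Let $(\ell_e)_{e\in E}$ be a commuting family of rank $r$ over $D$ with valuated matroid $M$. Put
\[
J=\Big\{\sum_uc_uT^u\in D[T_e:e\in E]\ \Big|\ \sum_uc_u\ell^u=0\Big\},
\]
and let $I$ be the set of tropical polynomials $v(F)$ obtained by applying $v$ to the coefficients of some $F\in J$. Then $I$ is a tropical ideal, $V(I)=L(M)$, and all multiplicities are one.
\end{mythm}
\begin{proof}
\underline{$I$ is a tropical ideal}: The set $J$ is a graded left $D$-subspace. It is stable under multiplication by $T_e$, since one may multiply a relation on the right by $\ell_e$. As $v$ is surjective, $I$ is stable under multiplication by tropical monomials with arbitrary coefficients.

Let $F,G\in J$ have coefficients $F_u,G_u$. Choose $c$ with $v(c)=0$ whose residue differs from those of the finitely many elements $-F_uG_u^{-1}$ of valuation $0$. Then $v(F+cG)$ is the tropical sum of $v(F)$ and $v(G)$. Hence $I$ is a homogeneous ideal. If $v(F_u)=v(G_u)\neq-\infty$, then $v(F-F_uG_u^{-1}G)$ is the polynomial required by the elimination axiom.

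\underline{The variety}: For a basis $B$, define $\pi_B:\R^B\to\R^E$ by
\[
\pi_B(w)_e=\max_{b\in B}\,(v(c_{eb})+w_b).
\]
This map is piecewise linear, and it is injective because it preserves the coordinates in $B$. We prove that
\begin{equation}\label{eq: three inclusions}
\bigcup_B\im\pi_B\subseteq V(I)\subseteq L(M)\subseteq\bigcup_B\im\pi_B.
\end{equation}

Let $w\in\im\pi_B$. Extend $v$ to the Gauss valuation $v_w$ on $D[X]$ with $v_w(X_b)=w_b$. It is multiplicative, and $v_w(\ell_e^B)=w_e$ for all $e$. By Lemma \ref{lemma: basis}, $\psi^{-1}(\ell^u)$ is a product of forms $\ell_e^B$, so
\[
v_w(\psi^{-1}(c\,\ell^u))=v(c)+u\cdot w\qquad(c\in D,\ u\in\N^E).
\]
In a vanishing sum the largest valuation occurs at least twice. This gives the first inclusion. The second holds because $I$ contains the circuits of $M$.

For the third, let $w\in L(M)$ and choose $B$ maximizing $\mu(B)-\sum_{b\in B}w_b$. Let $e\notin B$. By \eqref{eq: cramer}, $v(c_{eb})+w_b\leq w_e$ for all $b\in B$. Equality holds for some $b$, since the maximum for the circuit of $B+e$ is attained twice. Hence $w\in\im\pi_B$.

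\underline{Multiplicities}: By \eqref{eq: three inclusions}, $V(I)$ is pure of dimension $r$. A general point $w$ of a maximal cell $\sigma$ lies in the image of some $\pi_B$, with each maximum in the definition of $\pi_B$ attained at a unique element $b(e)\in B$. Near $w$ the cell $\sigma$ coincides with $\im\pi_B$. Hence the group of Laurent monomials orthogonal to $\sigma$ is generated by the $T_e/T_{b(e)}$ with $e\notin B$. The relation $T_e-\sum_bc_{eb}T_b\in J$ has initial form $T_e+T_{b(e)}$. Therefore all monomials in this group are parallel in the matroid of $\mathrm{in}_wI$. They are not loops because $w\in V(I)$, so the multiplicity is one.
\end{proof}

\begin{rmk}\label{remark: powers}
Let $M_d$ be the valuated matroid of the monomials $\ell^u$ of degree $d$. By Lemma \ref{lemma: basis} it has rank $\binom{r+d-1}{d}$. Right multiplication by $\ell_e$ is injective and left $D$-linear, so it identifies $M_d$ with a restriction of $M_{d+1}$. Thus the $M_d$ are symmetric powers of $M$ in the sense of \cite{And}. In the language of \cite{JT}, the geometric modules $Q_{M_d}$ are the graded pieces of the coordinate semiring of $I$.
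\end{rmk}

\section{Realizations of binary families}

In this section $D$ has characteristic two and $r\geq3$. A \emph{binary form} is a linear form with coefficients in $\F_2$, and a \emph{binary point} is a nonzero vector in $\F_2^r$. Evaluation at a binary point is a ring homomorphism $D[x]\to D$, so commuting forms have commuting values.

\begin{mydef}
A \emph{binary family} is a finite $\F_2$-subspace $\cV\subseteq D[x]_1$ which contains the binary forms and whose elements commute pairwise. Its valuated matroid is that of the commuting family $\cV\setminus\{0\}$. We call $\cV$ \emph{simple} if no two of its nonzero elements are left proportional over $D$.
\end{mydef}

\begin{lem}\label{lemma: simple}
Let $\cV$ be a binary family with coefficients in the algebra $W$ of Section \ref{subsection: weyl}. Suppose that, for some choice of positive degrees, the leading form of every nonzero element of $\cV$ has coefficients with no common factor in $\gr W$. Then $\cV$ is simple.
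\end{lem}
\begin{proof}
Suppose that distinct nonzero $\ell,\ell'\in\cV$ are proportional. If they have the same leading form, replace $\ell'$ by $\ell+\ell'$, which has smaller degree. We may therefore assume that the leading forms are distinct. They are proportional by Lemma \ref{lemma: leading}. Since $\gr W$ is factorial, they differ by a unit. The only unit is $1$, which is a contradiction.
\end{proof}

For linear forms $\ell,\ell'$ and distinct binary points $A,A'$, put
\[
\Delta(\ell,\ell';A,A')=\ell(A)\ell'(A')-\ell'(A)\ell(A').
\]
The next proposition is how we extract equations from a realization. Its first step is the fundamental theorem of projective geometry over $\F_2$ (cf.\ \cite{Fau}), whose proof we include.

\begin{pro}\label{proposition: transfer}
Let $\cV$ be a simple binary family whose valuated matroid is realizable over a valued field $K$. Then $K$ has characteristic two, and there is an additive map $\cV\to K[x]_1$, written $\ell\mapsto\bar\ell$, which fixes the binary forms and satisfies
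\[
v(\bar\ell(A))=v(\ell(A)),\qquad v(\Delta(\bar\ell,\bar\ell';A,A'))=v(\Delta(\ell,\ell';A,A'))
\]
for all $\ell,\ell'\in\cV$ and all distinct binary points $A,A'$.
\end{pro}
\begin{proof}
Let $(g_a)$ be a realization, indexed by the nonzero $a\in\cV$, and put $L_a=Kg_a$. For $a\neq b$, the lines $L_a,L_b,L_{a+b}$ are distinct and lie in a plane. Hence there is a unique isomorphism $\theta_{ab}:L_a\to L_b$ with $g-\theta_{ab}g\in L_{a+b}$ for all $g\in L_a$, and $\theta_{ba}=\theta_{ab}^{-1}$.

We claim that $\theta_{bc}\theta_{ab}=\theta_{ac}$ for distinct $a,b,c$. Suppose first that $a,b,c$ are independent in the matroid. For $g\in L_a$, the vector $g-\theta_{bc}\theta_{ab}g$ lies in both $L_{a+b}+L_{b+c}$ and $L_a+L_c$. These planes are distinct and both contain $L_{a+c}$, which proves the claim in this case. If $a,b,c$ are dependent, choose $e$ outside their span. By the first case,
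\[
\theta_{bc}\theta_{ab}=\theta_{ec}\theta_{be}\theta_{eb}\theta_{ae}=\theta_{ec}\theta_{ae}=\theta_{ac}.
\]

By the claim, there are nonzero vectors $\bar a=\kappa_ag_a$ with $\theta_{ab}\bar a=\bar b$ for all $a\neq b$. Then $\bar a-\bar b$ is a multiple of $\overline{a+b}$, and $\bar a-\overline{a+b}$ is a multiple of $\bar b$. Since $\bar b$ and $\overline{a+b}$ are independent, $\overline{a+b}=\bar a-\bar b$. Exchanging $a$ and $b$ shows that $K$ has characteristic two. So $a\mapsto\bar a$ is additive, with $\bar0=0$.

Extend two distinct elements $a,b$ to a basis. Replacing $a$ by $a+b$ changes neither $\mu$ nor the determinant of the barred vectors, so $v(\kappa_{a+b})=v(\kappa_a)$. Thus $v(\kappa_a)$ is constant, and the barred vectors are again a realization. Choose coordinates so that $\bar x_i=x_i$. Then
\begin{equation}\label{eq: equal dets}
v(\det(\bar a_1,\dots,\bar a_r))=\vdet(a_1,\dots,a_r)\qquad\text{for all }a_1,\dots,a_r\in\cV.
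\end{equation}

Apply \eqref{eq: equal dets} to $\ell$ together with a basis of the binary forms vanishing at $A$. This gives the first identity. For the second, apply it to $\ell,\ell'$ together with a basis of the binary forms vanishing at $A$ and $A'$. This reduces to a $2\times2$ matrix, and $\vdet\left(\begin{smallmatrix}a&b\\ c&d\end{smallmatrix}\right)=v(ad-cb)$ whenever $a$ and $c$ commute, as $\ell(A)$ and $\ell'(A)$ do.
\end{proof}

\section{Tropical planes as varieties of tropical ideals}

We now construct the example of rank three. We would like to test the value of $s_j^2$ in \eqref{eq: anomaly} on a line, by using two forms whose coefficients on that line are the matrix $s_j\cdot\mathrm{Id}$. But any two lines in a plane meet, and the values of the forms at the common point must commute. To get around this, we write $s_j$ as the sum of two elements of large valuation and test these separately. Their commutators with the elements of the other tests can then be cancelled by corrections too small to affect any test.

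\subsection{The construction}

Let the variables be $x_0,x_1,x_2$, and put $\xi_1=x_1$, $\xi_2=x_2$, $\xi_3=x_1+x_2$. The binary points form the Fano plane. The line $\Lambda_0=\{x_0=0\}$ consists of three points $O_1,O_2,O_3$, labeled so that $\xi_j(O_j)=0$. We call the other four points \emph{affine}.

For $j\in\{1,2,3\}$ and an affine point $A$, let $\Lambda_{j,A}$ be the line $\{A,\,A+O_j,\,O_j\}$. Fix a binary form $\delta_{j,A}$ with $\delta_{j,A}(A)=1$ and $\delta_{j,A}(A+O_j)=0$. We let $\alpha$ and $\beta$ run over the thirteen indices $0$ and $(j,A)$, and write $\lambda_\alpha$ for the nonzero binary form vanishing on $\Lambda_\alpha$.

Let $D$ be the Weyl skew field with the following generators and degrees.
\[
\begin{array}{l|l}
\text{generators}&\text{degrees}\\ \hline
\text{a Weyl pair }(s_1,s_2)&(1,1)\\
\text{a Weyl pair }(\zeta_1,\eta_1)&(5,-4)\\
\text{a Weyl pair }(\zeta_2,\eta_2)&(3,-2)\\
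\text{Weyl pairs }(P_{\alpha\beta},Q_{\alpha\beta})\text{ for ordered pairs }\alpha\neq\beta&(12,-11)\\
\text{central }\gamma_{\alpha i},\gamma'_{\alpha i}\text{ for }i=0,1,2&-11
\end{array}
\]
Its residue field is commutative. Put $s_3=s_1+s_2$ and $\zeta_3=0$, so that $[s_j,s_k]=1$ for $j\neq k$. Define
\[
u_{j,A}=\zeta_j+\xi_j(A)s_j,\qquad \tilde u_{j,A}=u_{j,A}+\xi_j(A)\sum_{k<j}\xi_k(A)\eta_k.
\]
Note that $u_{j,A}=u_{j,A+O_j}$. With $(d_1,d_2,d_3)=(5,3,1)$, we have
\begin{equation}\label{eq: sizes}
v(u_{j,A})\leq d_j,\qquad v(\tilde u_{j,A}-u_{j,A})\leq-1-d_j.
\end{equation}
As a first approximation to our forms, let
\begin{align*}
y^\circ_0&=s_2x_1+s_1x_2,& y^\circ_{j,A}&=\tilde u_{j,A}\,\delta_{j,A},\\
z^\circ_0&=s_2^2x_1+s_1^2x_2,& z^\circ_{j,A}&=u_{j,A}^2\,\delta_{j,A}.
\end{align*}
The forms $z_\alpha^\circ$ are central, and $y_0^\circ(O_j)=s_j$ for $j=1,2,3$.

\begin{lem}\label{lemma: commutators}
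There are binary forms $\nu_{\alpha\beta}$ such that $[y^\circ_\alpha,y^\circ_\beta]=\lambda_\alpha\nu_{\alpha\beta}+\lambda_\beta\nu_{\beta\alpha}$ for all $\alpha\neq\beta$.
\end{lem}
\begin{proof}
The commutator is a quadratic form over $\F_2$. For fixed $j$, the elements $s_j$, $\zeta_j$ and $\eta_k$ with $k<j$ commute with each other. Hence the commutator is zero if $\alpha$ and $\beta$ have the same first index $j$.

In all other cases $\Lambda_\alpha$ and $\Lambda_\beta$ meet in one point, and it suffices to show that the values of the two forms at this point commute. If $\alpha=0$ and $\beta=(j,A)$, then the point is $O_j$ and the values are $s_j$ and $\tilde u_{j,A}$, which commute. Otherwise the first indices are $k<j$, and the point is an affine point $C$. One value is $0$ or $\tilde u_{k,C}$, and the other is $0$ or $\tilde u_{j,C}$. We have
\[
[\tilde u_{k,C},\tilde u_{j,C}]=\xi_k(C)\xi_j(C)\big([s_k,s_j]+[\zeta_k,\eta_k]\big)=0.\qedhere
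\]
\end{proof}

We cancel these commutators by terms which are large only away from the lines $\Lambda_\alpha$. Put
\begin{equation}\label{eq: corrected}
\begin{aligned}
y_\alpha&=y^\circ_\alpha+\sum_{\beta\neq\alpha}\big(P_{\alpha\beta}\lambda_\alpha+Q_{\beta\alpha}\nu_{\beta\alpha}\big)+\sum_i\gamma_{\alpha i}x_i,\\
z_\alpha&=z_\alpha^\circ+\sum_i\gamma'_{\alpha i}x_i.
\end{aligned}
\end{equation}
Call an element of a valued skew field \emph{negligible} if its valuation is at most $-11$. At the binary points of $\Lambda_\alpha$, the values of $y_\alpha$ and $z_\alpha$ differ from those of $y_\alpha^\circ$ and $z_\alpha^\circ$ by negligible elements. Let $\cV$ be the $\F_2$-span of the $x_i$, the $y_\alpha$ and the $z_\alpha$.

\begin{lem}
$\cV$ is a simple binary family.
\end{lem}
\begin{proof}
The $x_i$ and $z_\alpha$ are central. For $\alpha\neq\beta$, Lemma \ref{lemma: commutators} gives
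\[
[y_\alpha,y_\beta]=[y_\alpha^\circ,y_\beta^\circ]+[P_{\alpha\beta},Q_{\alpha\beta}]\lambda_\alpha\nu_{\alpha\beta}+[Q_{\beta\alpha},P_{\beta\alpha}]\lambda_\beta\nu_{\beta\alpha}=0.
\]
To check simplicity, give the $\gamma_{\alpha i}$ and $\gamma'_{\alpha i}$ degree $3$ and all other generators degree $1$. A nonzero element of $\cV$ is either a binary form, or has a leading form whose three coefficients are linearly independent sums of the $\gamma$'s and $\gamma'$'s. Now apply Lemma \ref{lemma: simple}.
\end{proof}

\subsection{Non-realizability}

\begin{pro}\label{proposition: plane}
The valuated matroid of $\cV$ is not realizable over any valued field.
\end{pro}
\begin{proof}
Suppose it is realizable over $K$, and let $\ell\mapsto\bar\ell$ be the map of Proposition \ref{proposition: transfer}. In both $D$ and $K$, write $a\equiv b$ if $v(a-b)<0$. In $K$ squaring is additive, so it preserves this relation. The product of a negligible element and an element of valuation at most $10$ is congruent to $0$.

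\underline{Step 1}: We prove that for all $j$ and all affine $A$,
\begin{equation}\label{eq: square}
\bar y_{j,A}(O_j)^2\equiv\bar z_{j,A}(O_j).
\end{equation}
Put $A'=A+O_j$, and abbreviate $u=u_{j,A}$, $y=y_{j,A}$, $y'=y_{j,A'}$ and $z=z_{j,A}$. Up to negligible errors, these forms have the following values, all of valuation at most $10$.
\[
\begin{array}{c|ccc}
&y&y'&z\\ \hline
A&\tilde u_{j,A}&0&u^2\\
A'&0&\tilde u_{j,A'}&0
\end{array}
\]
Together with \eqref{eq: sizes}, this gives
\[
\Delta(y+\delta_{j,A'},\ y'+z;\ A,A')\equiv\tilde u_{j,A}\tilde u_{j,A'}-u^2\equiv0.
\]
Let $U=\bar y(A)$, $U'=\bar y'(A')$ and $Z=\bar z(A)$. By Proposition \ref{proposition: transfer}, we have $v(U),v(U')\leq d_j$ and $v(Z)\leq10$, the elements $\bar y(A')$, $\bar y'(A)$, $\bar z(A')$ are negligible, and the barred determinant is congruent to $0$. Expanding that determinant gives $UU'\equiv Z$.

Next, $O_j=A+A'$, so $v((y+y')(O_j))\leq-1-d_j$ by \eqref{eq: sizes}. The same bound holds for $(\bar y+\bar y')(O_j)$, which differs from $U+U'$ by a negligible element. Hence $v(U+U')\leq-1-d_j$, and so
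\[
U^2\equiv UU'\equiv Z.
\]
Since $\bar y(O_j)\equiv U$ and $\bar z(O_j)\equiv Z$, this proves \eqref{eq: square}.

\underline{Step 2}: Put $\epsilon_1=\epsilon_2=0$ and $\epsilon_3=1$. By \eqref{eq: anomaly}, we have $z_0^\circ(O_j)=s_j^2+\epsilon_j$. Fix $j$, and choose affine points $A_0,A_1$ with $\xi_j(A_0)=0$ and $\xi_j(A_1)=1$. Since $\zeta_j$ and $s_j$ commute,
\begin{align*}
(y_0+y_{j,A_0}+y_{j,A_1})(O_j)&\equiv s_j+\zeta_j+(\zeta_j+s_j)=0,\\
(z_0+z_{j,A_0}+z_{j,A_1}+\epsilon_j\delta_{j,A_0})(O_j)&\equiv(s_j^2+\epsilon_j)+\zeta_j^2+(\zeta_j+s_j)^2+\epsilon_j=0.
\end{align*}
By Proposition \ref{proposition: transfer}, the values of the barred forms are also congruent to $0$. Square the first congruence and compare it with the second by using \eqref{eq: square}. We obtain
\[
\bar y_0(O_j)^2\equiv\bar z_0(O_j)+\epsilon_j\qquad(j=1,2,3).
\]
Add these three congruences. Since $O_1+O_2+O_3=0$, the result is $0\equiv1$, which is a contradiction.
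\end{proof}

Theorem \ref{theorem: ideal} and Proposition \ref{proposition: plane} already answer the question of the introduction. To make the underlying matroid uniform, we perturb the family and use the following standard fact.

\begin{lem}\label{lemma: closed}
Let $\mu_1,\mu_2,\dots$ be realizable valuated matroids of rank $r$ on $E$ which converge pointwise in $\Rm$ to a valuated matroid $\mu$. Then $\mu$ is realizable.
\end{lem}
\begin{proof}
Fix a basis $B$ of $\mu$. For large $n$, realize $\mu_n$ by a matrix $G_n$ over a valued field $(K_n,v_n)$ whose rows indexed by $B$ form the identity. The valuations of the entries of $G_n$ are bounded above, by \eqref{eq: cramer}. Let $R\subseteq\prod K_n$ be the ring of sequences whose valuations are bounded above, and let $v:R\to\Rm$ be the limit of the $v_n$ along a non-principal ultrafilter. Then $\mathfrak p=v^{-1}(-\infty)$ is a prime ideal, and $v$ induces a valuation on the fraction field of $R/\mathfrak p$. The matrix $(G_n)_n$ realizes $\mu$ over this field.
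\end{proof}

\begin{mythm}\label{theorem: main}
For every $r\geq3$ there is a non-realizable valuated matroid $M$ of rank $r$ such that $L(M)$, with all multiplicities one, is the variety of a tropical ideal. One may choose $M$ so that its underlying matroid is uniform and all of its initial matroids are representable over a field of characteristic two.
\end{mythm}
\begin{proof}
Adjoin $r-3$ new variables to the family $\cV\setminus\{0\}$, and relabel all variables as $x_1,\dots,x_r$. This gives a commuting family $(\ell_e)_{e\in E}$ of rank $r$. Its valuated matroid $\mu$ is not realizable, since it restricts to that of Proposition \ref{proposition: plane}.

Enlarge $D$ by central generators $\omega_{ei}$ of degree $0$, and let $\mu_n$ be the valuated matroid of the forms
\[
\ell_{e,n}=\ell_e+\tau^{-n}\sum_i\omega_{ei}x_i.
\]
These forms commute pairwise. Any $r$ of them are independent: apply Lemma \ref{lemma: leading} with the central elements $\tau^{-n}\omega_{ei}$ as generators of large degree. So they are a commuting family with uniform underlying matroid.

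We check that $\mu_n(B)$ tends to $\mu(B)$. Let $G$ be the matrix of $(\ell_b)_{b\in B}$, and let $G_n$ be its perturbation. Choose an invertible matrix $H$ such that $HG$ is the identity, or has a zero row. The valuations of the entries of $HG_n-HG$ tend to $-\infty$. In the first case $\vdet(HG_n)=0$ for large $n$, and in the second case $\vdet(HG_n)$ tends to $-\infty$, as required.

By Lemma \ref{lemma: closed}, some $\mu_n$ is not realizable. Let $M$ be this valuated matroid. Theorem \ref{theorem: ideal} shows that $L(M)$ is the variety of a tropical ideal.

Finally, let $w\in\R^E$. Express the forms $\tau^{-w_e}\ell_{e,n}$ in terms of those indexed by a basis of the initial matroid at $w$. By \eqref{eq: cramer}, the coefficients lie in $\mathcal{O}_D$. Their reductions represent the initial matroid over the residue field of $D$, which is commutative of characteristic two.
\end{proof}

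\section{Bergman fans as varieties of tropical ideals}

With a trivial valuation no error terms are available, and all relations must hold exactly. We compensate by using more variables, so that the three tests take place on disjoint lines.

Let the variables be $x_1,x_2,x_3,t_1,t_2,t_3$. Let $A_i$ and $A_i'$ be the coordinate points dual to $x_i$ and $t_i$. Whenever the letters $i,j,k$ occur together, they denote $1,2,3$ in some order. Let $D$ be the Weyl skew field on the thirteen Weyl pairs
\[
(s_1,s_2),\qquad(p_i,q_i),\qquad(P_{ij},Q_{ij})\ \text{ for }i\neq j,\qquad(R_{ij},R_{ji})\ \text{ for }i<j,
\]
with all degrees equal to zero. Put $s_3=s_1+s_2$ and $u_i=s_i+p_j+p_k$. Then $u_1+u_2+u_3=0$ and $[u_i,u_j]=1$, so
\begin{equation}\label{eq: anomaly two}
u_1^2+u_2^2+u_3^2=1.
\end{equation}
Define eight linear forms by
\begin{align*}
y_0&=\sum_is_ix_i+\sum_i(Q_{ij}+Q_{ik})t_i,\\
y_j&=p_j(x_i+x_k)+q_jx_j+Q_{ij}t_i+Q_{kj}t_k&&(j=1,2,3),\\
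y_i'&=u_it_i+P_{ij}x_j+P_{ik}x_k+R_{ij}t_j+R_{ik}t_k&&(i=1,2,3),\\
z&=u_1^2x_1+u_2^2x_2+u_3^2x_3.
\end{align*}
Let $\cV'$ be the $\F_2$-span of these forms and the six variables.

\begin{lem}\label{lemma: fan family}
$\cV'$ is a simple binary family.
\end{lem}
\begin{proof}
The form $z$ is central. The forms $y_0,y_1,y_2,y_3$ commute, since any coefficient of one of them commutes with any coefficient of another. We have
\[
[u_i,y_0]=x_j+x_k,\qquad[u_i,y_j]=x_j,\qquad[u_i,y_i]=0.
\]
The remaining commutators are therefore
\begin{align*}
[y_i',y_0]&=t_i(x_j+x_k)+x_jt_i+x_kt_i=0,&[y_i',y_i]&=0,\\
[y_i',y_j]&=t_ix_j+x_jt_i=0,&[y_i',y_j']&=t_it_j\big([u_i,u_j]+[R_{ij},R_{ji}]\big)=0.
\end{align*}

For simplicity we use Lemma \ref{lemma: simple}, with all generators of degree $1$. Consider a nonempty sum of the fourteen spanning forms. If $z$ occurs, then the leading form has the coprime coefficients $u_1^2$ and $u_2^2$. If only variables occur, then the sum is a binary form. Otherwise some $y_0$, $y_j$ or $y_i'$ occurs. Among the coefficients of $x_1,x_2,x_3$ in these seven forms, the generators $s_1,s_2$ appear only in $y_0$, the generators $p_j,q_j$ only in $y_j$, and the generators $P_{ij},P_{ik}$ only in $y_i'$. Hence two coefficients of the leading form are linearly independent linear polynomials, and these are coprime.
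\end{proof}

\begin{mythm}\label{theorem: fan}
Let $M$ be the matroid of rank six defined by left linear dependence on $\cV'\setminus\{0\}$. Then $M$ is not representable over any field. Its Bergman fan, with all multiplicities one, is the variety of a tropical ideal, and $M$ has symmetric powers of all orders.
\end{mythm}
\begin{proof}
The valuation is trivial on the skew field generated by the coefficients, so the valuated matroid of $\cV'$ is the ordinary matroid $M$. The last two claims follow from Theorem \ref{theorem: ideal} and Remark \ref{remark: powers}.

Suppose that $M$ is representable over a field $K$. Give $K$ the trivial valuation, and let $\ell\mapsto\bar\ell$ be the map of Proposition \ref{proposition: transfer}. A value or a determinant $\Delta$ vanishes if and only if its barred version does.

Put $n_i=y_0+y_j+y_k$ and $U_i=\bar n_i(A_i)$. Since $y_0(A_1+A_2+A_3)=0$ and $y_j(A_i+A_k)=0$, we have
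\begin{equation}\label{eq: sum}
U_1+U_2+U_3=\bar y_0(A_1+A_2+A_3)+\sum_j\bar y_j(A_i+A_k)=0.
\end{equation}
On the line through $A_i$ and $A_i'$, the forms have the following values.
\[
\begin{array}{c|ccc}
&n_i&y_i'&z\\ \hline
A_i&u_i&0&u_i^2\\
A_i'&0&u_i&0
\end{array}
\]
Hence $\bar n_i(A_i')=\bar y_i'(A_i)=\bar z(A_i')=0$. Moreover, $n_i+y_i'$ vanishes at $A_i+A_i'$, so $\bar y_i'(A_i')=U_i$. The table also shows that
\[
\Delta(n_i+t_i,\ y_i'+z;\ A_i,A_i')=u_i^2-u_i^2=0.
\]
The barred version of this identity is $\bar z(A_i)=U_i^2$. By \eqref{eq: sum},
\[
\bar z(A_1+A_2+A_3)=U_1^2+U_2^2+U_3^2=(U_1+U_2+U_3)^2=0.
\]
But $z(A_1+A_2+A_3)=1$ by \eqref{eq: anomaly two}. This is a contradiction.
\end{proof}

\begin{rmk}
Adjoining further variables to the family gives matroids with the same properties in every rank $r\geq6$.
\end{rmk}

\appendix

\section{Skew fields of finite dimension}\label{section: appendix}

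The skew field used in Theorem \ref{theorem: fan} has characteristic two, and its dimension over its center is a power of two. We show that a coincidence of this kind is necessary in finite dimension. The proof adapts Ingleton's argument with derivations \cite{Ing}.

\begin{pro}
Let $D$ be a skew field of finite dimension over its center $Z$, and suppose that this dimension is not divisible by the characteristic. Then the matroid of any commuting family over $D$ is representable over a field.
\end{pro}
\begin{proof}
We may assume that the family contains $x_1,\dots,x_r$. The ring $R=Z[\ell_e:e\in E]\subseteq D[x]$ is a commutative graded domain. Let $F$ be its field of fractions.

Let $B$ be a basis. By Lemma \ref{lemma: basis}, $Z[\ell_b:b\in B]$ is a polynomial ring over which $D[x]$, and hence $R$, is a finite module. The degree $[F:Z(\ell_b:b\in B)]$ is the multiplicity of the graded ring $R$, so it does not depend on $B$. For the basis $x_1,\dots,x_r$ it divides $\dim_ZD$, because $F$ is a subfield of the skew field $D\otimes_ZZ(x)$. Therefore $F$ is separable over $Z(\ell_b:b\in B)$ for every $B$, and the differentials $d\ell_b$ form a basis of $\Omega_{F/Z}$.

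Now let $e$ lie in the span of a subset $S\subseteq B$. Right multiplication by $\ell_e$ preserves $\sum_{u\in\N^S}D\ell^u$, which is a finite module over $Z[\ell_b:b\in S]$ containing $1$. Hence $\ell_e$ is algebraic over $Z(\ell_b:b\in S)$. Its minimal polynomial remains irreducible over the purely transcendental extension $Z(\ell_b:b\in B)$, so it is separable. It follows that $d\ell_e$ lies in the span of the $d\ell_b$ with $b\in S$. Thus $e\mapsto d\ell_e$ represents the matroid over $F$.
\end{proof}

\end{document}
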